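# Exact Scaling of Stochastic Resonance in Coupled Map Lattices with Parametric Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gade, Rai and Singh found numerically that coupling improves stochastic resonance in maps with additive noise, but hardly does so with parametric noise. We derive the weak-coupling law for their parametric tanh lattice. Let $\kappa\in(0,1)$ solve $E|\xi|^{-\kappa}=1$, where $\xi$ is the random multiplier. An isolated map driven with small amplitude $z$ has signal to noise ratio $z^{2\kappa+o(1)}$. We prove that a small coupling $\varepsilon$ between $N>1/\kappa$ maps lowers this to order $z^2$. On homogeneous lattices the coefficient of $z^2$ is $\varepsilon^{-2\gamma+o(1)}$ outside a set of frequencies of vanishing measure. Here $\gamma=\sum_{j\ge0}(1-\kappa n(j))_+$, and $n(j)$ counts the sites within distance $j$ of a given site. The size threshold $1/\kappa$ is sharp.

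## I. Introduction

In stochastic resonance (SR), the signal to noise ratio (SNR) of a periodically driven two-state system peaks at an intermediate noise strength. Lindner et al. [1] showed that coupling such systems can raise the peak. Siewert and Schimansky-Geier [2] obtained this enhancement analytically for a chain of two-state elements.

Gade, Rai and Singh [3] studied SR in maps and coupled map lattices. In a chain of eight maps they recovered the enhancement for additive noise. With parametric noise, coupling helped little or did harm. Their evidence was numerical. They detected no scaling law, and left open the dependence on coupling, size and dimension.

Single units with multiplicative noise are better understood. Their power-law distributions go back to Kesten [4] and to Pikovsky and Grassberger [5]. Ginzburg and Pustovoit [6] and Zhou and Lai [7] showed that these power laws make a unit anomalously sensitive to weak signals. Nakao [8] determined how weak additive noise cuts them off.

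If the neighbours of a site are treated as additive noise of size $\varepsilon$, these results suggest a susceptibility of order $\varepsilon^{-(1-\kappa)}$. We show that $1-\kappa$ is only the first term of the true exponent,
$$\gamma=\sum_{j\ge0}\bigl(1-\kappa\,n(j)\bigr)_+ .$$
The other terms come from fluctuations in which a whole neighbourhood approaches the switching threshold. To our knowledge, this law has not been obtained before. The single-map exponent is included only for comparison.

Section II defines the models. Section III states the results and applies them to the lattice of Ref. [3]. Sections IV–VI contain the proofs, and Sec. VII discusses their scope.

## II. The Models

Take a connected graph with $N\ge2$ sites and distance $d$. Let $K$ be a stochastic matrix with $K_{ij}>0$ exactly when $i$ and $j$ are neighbours, and put $A=(1-\varepsilon)I+\varepsilon K$. The evolution is
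$$x(t+1)=A\,y(t)+h_t\mathbf 1,\qquad y_i(t)=\xi_i(t)\tanh x_i(t),\qquad h_t=z\cos(\Omega t+\phi).\tag{1}$$
The parametric tanh lattice of Ref. [3] is the open chain with $\xi=S+\eta$, where $\eta$ is uniform noise.

The multipliers $\xi_i(t)$ are independent, with a common density $p$. We assume throughout that:

- $p$ has compact support and bounded variation;
- $p$ is bounded below by a positive constant near $0$, so that noise alone can switch the sign of a site;
- $E\log|\xi|>0$, so that the origin of a single map is repelling.

The function $\Phi(q)=E|\xi|^{-q}$ is strictly convex on $[0,1)$. It has $\Phi(0)=1$ and $\Phi'(0)<0$, and it diverges as $q\to1$. Hence $\Phi(\kappa)=1$ for a unique $\kappa\in(0,1)$, and $v=\Phi'(\kappa)>0$.

The output is the two-state signal $s_t=s(x(t))=\operatorname{sgn}x_o(t)$ at a chosen site $o$. Expectations refer to the long-time state, which is shown to be unique in Sec. IV. With a bar for the average over $\phi$, define
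$$m=\overline{e^{-i\phi}Es_0},\qquad Q=\sum_{n\in\mathbb Z}e^{-i\Omega n}\,\overline{\operatorname{Cov}(s_0,s_n)},\qquad R=\frac{|m|^2}{Q}.$$
Thus the SNR $R$ is the weight of the fundamental spectral line divided by the background at the same frequency.

Let $n_i(u)$ be the number of sites within distance $u$ of $i$, including $i$ itself. Put
$$\gamma_i=\sum_{j\ge0}(1-\kappa n_i(j))_+,\qquad \beta_i(a)=\int_0^a\min\{1,\kappa n_i(u)\}\,du,$$
and let $\gamma=\max_i\gamma_i$ and $\beta=\min_i\beta_i$. We write $L=\log(1/\varepsilon)$.

## III. SR in Coupled Map Lattices

**Theorem.** Fix the graph, $K$, $p$ and $o$.

**a) Nearly isolated maps.** Fix $\delta>0$. As $z\to0$, $R=z^{2\kappa+o(1)}$, uniformly in $\Omega$ and in $0\le\varepsilon\le z^{1+\delta}$.

**b) Weak signals.** Suppose $N\kappa>1$. For every sufficiently small $\varepsilon>0$ and every $\Omega$, the limit $\mathcal R=\lim_{z\to0}R/z^2$ exists and is finite. As $\varepsilon\to0$,
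$$\sup_\Omega\frac{\log\mathcal R}{L}\le2\gamma+o(1),\qquad \int_0^{2\pi}\frac{\log\mathcal R}{L}\,\frac{d\Omega}{2\pi}\ge2\gamma_o-o(1).\tag{2}$$
If $\gamma_o=\gamma$, then
$$\int_0^{2\pi}\Bigl|\frac{\log\mathcal R}{L}-2\gamma\Bigr|\,d\Omega\longrightarrow0.\tag{3}$$
The condition $\gamma_o=\gamma$ holds at every site of a vertex-transitive graph. If $\kappa\ge1/2$, it holds at every site of every graph.

**c) Crossover.** Let $z=\varepsilon^a$ with $a>0$ fixed. Uniformly in $\Omega$, $R\le\varepsilon^{2\beta(a)-o(1)}$ as $\varepsilon\to0$. If $p$ is even, then also $R\ge\varepsilon^{2\beta_o(a)+o(1)}$.

**d) Small lattices.** If $N\kappa<1$, linear response fails for every sufficiently small $\varepsilon$. More precisely, a single pulse of height $h$ produces a mean output whose ratio to $h$ diverges as $h\downarrow0$.

Counting sites gives the following exponents when $N\kappa>1$. The maxima are over integers $k\ge1$.

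| Lattice | $\gamma$ |
|---|---|
| Globally coupled | $1-\kappa$ |
| Ring | $\max_k\,(k-\kappa k^2)$ |
| Sufficiently large periodic square lattice | $\max_k\,[\,k-\kappa k(2k^2+1)/3\,]$ |

The mechanism can be described informally. A weak signal changes the output when $x_o$ is close to zero. Multiplicative fluctuations bring a site down to size $\varepsilon^k$ with probability about $\varepsilon^{\kappa k}$. But the neighbours obstruct this descent unless the sites at distance $j$ also descend to $\varepsilon^{k-j}$. On a ring the whole event has probability about $\varepsilon^{\kappa k^2}$, and it raises the sensitivity by $\varepsilon^{-k}$. The best $k$ gives $\gamma$.

We now specialize to the parameters of Ref. [3]. Let $S=2$ and let $\eta$ be uniform on $[-w,w]$, with $w>2$. Then
$$\Phi(q)=\frac{(w+2)^{1-q}+(w-2)^{1-q}}{2w(1-q)}.$$
Apply $u^{3/4}\le3u/(4c)+c^3/4$ with $c=3/2$ to the first term and $c=3/4$ to the second. At $q=1/4$ the numerator is then at most $3w/2-13/256$, so $\Phi(1/4)<1$. Thus $E\log|\xi|>0$ by Jensen's inequality, and $\kappa>1/4$. Part b) therefore applies for every $w>2$ and $N\ge4$, including the chain of eight maps. There are three consequences.

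*The SNR has a resonance.* As $w\downarrow2$ we have $\kappa\to1/2$ and $\gamma\to1/2$. At $w=4$, $\Phi(1/2)=(\sqrt6+\sqrt2)/4<1$, so $\gamma<1/2$. At $w=5/2$, $\Phi(1/3)>0.3\,(2.72+0.62)>1$, so $\kappa<1/3$ and $\gamma_o>2/3$. By (2), for small $\varepsilon$ the frequency average of $\log\mathcal R$ is nonmonotonic in the noise strength, at every site. Its rise and fall are both at least a positive multiple of $L$.

*The collective terms occur in this model.* At $w=5/2$ the ring has $\gamma=2-4\kappa$, which exceeds the single-unit estimate $1-\kappa$.

*Coupling lowers the best SNR by a power of the signal.* Let $w$ range over a compact interval in $(2,\infty)$ containing $5/2$. By a), the best uncoupled SNR exceeds $z^{2/3}$ for small $z$. At any fixed small $\varepsilon>0$, the best coupled SNR is $O(z^2)$. This holds at every frequency; the uniformity in $w$ is checked in Sec. VI.

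## IV. Relaxation

In the estimates below, $h_t$ may be any sequence with $|h_t|\le z$. Constants $c,C>0$ may depend on the graph, $K$, $p$ and any fixed exponents. They do not depend on $\varepsilon$, $z$ or the signal. We take $\varepsilon\le1/4$ and $z\le1$ as small as the fixed exponents require.

Choose $M$ with $|\xi|\le M-1$. The state space is $([-M,M]\setminus\{0\})^N$. Let $P_h$ be the transition operator for the step $x\mapsto x'=Ay+h\mathbf 1$, and write
$$\tau_i=\tanh x_i,\qquad V_\alpha(x)=\prod_i|x_i|^{-\alpha_i}.$$
On the state space, $c|x_i|\le|\tau_i|\le|x_i|$.

We start with an elementary fact. If every subvector of a random vector $U$ has density at most $C_0$, and $\alpha\in[0,1)^N$, then
$$EV_\alpha(U)\le\sum_JE\prod_{j\in J}|U_j|^{-\alpha_j}1_{\{|U_j|\le1\}}\le C(C_0,\alpha).\tag{4}$$
Apply this to $U_i=x_i'/\tau_i$. Given the multipliers outside $J$, the vector $U_J$ is affine in $\xi_J$, with Jacobian $|\det A_{JJ}|\ge2^{-N}$. Hence
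$$P_hV_\alpha\le CV_\alpha\qquad(\alpha\in[0,1)^N).\tag{5}$$
Integration over a single multiplier also gives, for $0\le r<1$ and $A_{ij}>0$,
$$E\bigl[|x_i'|^{-r}\mid x,(\xi_k)_{k\ne j}\bigr]\le C(A_{ij}|x_j|)^{-r}.\tag{6}$$

Negative powers are familiar Lyapunov functions near repelling invariant sets; see, for example, Ref. [9]. Here we need the full range of exponents below $\kappa$ at all sites simultaneously.

**Lemma 1.** Fix $0<q<\kappa$. Put $V=\prod_i|x_i|^{-q}$ and $\|\omega\|_V=\int V\,d|\omega|$. There is $\rho<1$ such that, for all small $\varepsilon,z\ge0$ and all signed measures $\omega$ of total mass zero,
$$\|\omega P_{h_0}\cdots P_{h_{n-1}}\|_V\le C\rho^n\|\omega\|_V.\tag{7}$$
Consequently there is a unique family of probability laws with $\mu_{t+1}=\mu_tP_{h_t}$ and $\sup_t\mu_t(V)<\infty$. It satisfies $\mu_t(V)\le C$.

*Proof.* For a nonempty set $J$ of sites, put $V_J=\prod_{j\in J}|x_j|^{-q}$, and let $V_\emptyset=1$. We choose an integer $T$, then $\delta'>0$, then $\delta>0$. Assume $\varepsilon,z\le\delta$.

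First suppose $|x_j(0)|\le\delta$ for all $j\in J$. Let $\mathcal E$ be the event that $|\xi_j(t)|\ge\delta'$ for $j\in J$ and $1\le t<T$. Put $\Pi_j=\prod_{t=1}^{T-1}\xi_j(t)$.

Condition on all multipliers except $\xi_J(0)$. Consider the map $\Psi:y_J(0)\mapsto x_J(T)$ on the cube $[-M\delta,M\delta]^J$. Its derivative is the $JJ$ block of
$$AD_{T-1}A\cdots D_1A,\qquad D_t=\operatorname{diag}\bigl(\xi_i(t)\operatorname{sech}^2x_i(t)\bigr).$$
We have $A=I+O(\delta)$, and $x_j(t)=O_T(\delta)$ for $j\in J$. The block is therefore $\operatorname{diag}(\Pi_j)+O_T(\delta)$.

For small $\delta$, on $\mathcal E$, the matrix $\operatorname{diag}(\Pi_j)^{-1}D\Psi$ is within $1/2$ of the identity in operator norm throughout the cube. So $\Psi$ is injective, with Jacobian at least $2^{-N}\prod_j|\Pi_j|$. The same argument applies to any subset of the coordinates, with the others frozen.

It follows that every subvector of $U_j=x_j(T)/(\Pi_j\tau_j(0))$ has a conditional density bounded independently of $T$. By (4),
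$$E[V_J(x(T));\mathcal E]\le C_1\Phi(q)^{(T-1)|J|}V_J(x(0)),$$
with $C_1$ independent of $T$. Since $\Phi(q)<1$, we can choose $T$ to make the coefficient at most $1/4$.

On the complement of $\mathcal E$, use Hölder's inequality and (5), with the exponent $\kappa$ at the sites of $J$:
$$E[V_J(x(T));\mathcal E^c]\le C^T\Pr(\mathcal E^c)^{1-q/\kappa}V_J(x(0)).$$
Choose $\delta'$ to make this coefficient at most $1/4$, and then fix $\delta$.

If instead $|x_j(0)|>\delta$ for some $j\in J$, then (5) gives $EV_J(x(T))\le C^T\delta^{-q}V_{J\setminus j}(x(0))$. In both cases, the $T$-step operator $\mathcal P$ satisfies
$$\mathcal PV_J\le\tfrac12V_J+C_2\sum_{j\in J}V_{J\setminus j}.$$
Set $W=\sum_Jc_0^{|J|}V_J$ with $c_0=1/(4NC_2)$. Then $cV\le W\le CV$ and $\mathcal PW\le\frac34W+1$.

On any sublevel set of $W$, all $|x_i|$ are bounded below. Since $p$ is bounded below near zero, the next state has density at least $c$ on a fixed cube around the origin, provided $z$ is small. Starting from $\{W\le9\}$, the state $x(T-1)$ lies in a fixed sublevel set with probability at least $1/2$, by (5). Hence $\mathcal P(x,\cdot)$ dominates a fixed nonzero measure for all $x\in\{W\le9\}$.

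We now use Harris' theorem in the form of Ref. [10, Theorem 1.3]. Suppose $\mathcal PW\le\vartheta W+B$ with $\vartheta<1$. Suppose also that the measures $\mathcal P(x,\cdot)$ dominate a common nonzero measure on a sublevel set of height greater than $2B/(1-\vartheta)$. Then $\mathcal P$ strictly contracts differences of probability measures in the norm $\int(1+c'W)\,d|\omega|$. The weight $c'>0$ and the contraction factor depend only on the constants in these hypotheses.

Thus all blocks of $T$ steps contract the same norm. Together with (5), this proves (7). Starting the process at times tending to $-\infty$ gives $\mu_t$ and its uniqueness. The drift inequality gives the moment bound. ∎

We write $\mu$ for the stationary law without signal. By uniqueness it is invariant under $x\mapsto-x$, so $\mu(s)=0$.

**Lemma 2.** Uniformly in $\Omega$ and small $\varepsilon,z$, we have $c\le Q\le C$.

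*Proof.* Lemma 1 bounds the covariances by $C\rho^{|n|}$. This gives the upper bound and the representation
$$Q=\lim_{n\to\infty}\frac1n\,\overline{\operatorname{Var}\sum_{t=1}^ne^{-i\Omega t}s_t}.$$
Given the states at even times, those at odd times are independent. The variance is therefore at least the sum over odd $t$ of $E\operatorname{Var}(s_t\mid x(t-1),x(t+1))$.

With probability at least $1/2$, $x(t-1)$ lies in a fixed sublevel set of $W$. Apply the one-step density bound twice. The pair $(x(t),x(t+1))$ then has conditional density at least $c$ on $\{c_1\le|x_i|\le2c_1\ \forall i\}\times[-c_2,c_2]^N$. The first factor contains both signs of $x_o$ with equal volume, so every term of the sum is bounded below. ∎

## V. Visits to the Threshold

We first bound the negative moments from above. The idea is to spread an exponent too large for one site over several sites, at the cost of a power of $\varepsilon$.

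**Lemma 3.** Let $\pi_{ij}\ge0$ have total mass $r<1$, row sums $\alpha$ and column sums $\alpha'$. Then
$$E[V_\alpha(x(t+N))\mid x(t)]\le C\varepsilon^{-\sum\pi_{ij}d(i,j)}V_{\alpha'}(x(t)).\tag{8}$$
For $0<r<\min(1,N\kappa)$ it follows that, as $\varepsilon,z\to0$,
$$\mu_t(|x_i|^{-r})\le\varepsilon^{-\Gamma_i(r)-o(1)},\qquad \Gamma_i(r)=\int_0^\infty(r-\kappa n_i(u))_+\,du.\tag{9}$$

*Proof.* Take weights $a_k\ge0$ of sum $r$, and sites with $d(i_k,j_k)\le1$. Hölder's inequality and (6) give
$$E\prod_k|x'_{i_k}|^{-a_k}\le\prod_k\bigl(E|x'_{i_k}|^{-r}\bigr)^{a_k/r}\le C\prod_k(A_{i_kj_k}|x_{j_k}|)^{-a_k}.$$
Thus a weight $a_k$ can stay in place at constant cost, or cross an edge at cost $C\varepsilon^{-a_k}$. Going backwards through $N$ time steps, move each $\pi_{ij}$ along a shortest path from $i$ to $j$. This proves (8).

For (9), choose $q<\kappa$ with $Nq\ge r$. Distribute the mass $r$ from $i$ to the nearest sites first, putting at most $q$ on each. The mass sent beyond distance $u$ is $(r-qn_i(u))_+$, and its integral over $u$ is the exponent in (8). The resulting $V_{\alpha'}$ has bounded mean by Lemma 1. Now let $q\uparrow\kappa$. ∎

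Linear response will also require a moment of total order greater than one.

**Lemma 4.** Let $1/2<\nu<\min(3/4,N\kappa/2)$. There is $k_0$ such that $\mu_t(|x_ix_j|^{-\nu})\le C\varepsilon^{-k_0}$ for $i\ne j$.

*Proof.* Let $\alpha$ have total mass $2\nu$ and entries in $[0,\nu]$, and let $\alpha^*=(2\nu/N)\mathbf 1$. Apply Hölder's inequality to
$$V_\alpha=V_{\alpha/2}^{1/4}\,V_{7\alpha/6}^{3/4}.$$
In the first factor, move $\alpha/2$ to $\alpha^*/2$ by (8). In the second, use (5). This gives
$$E[V_\alpha(x(t+N))\mid x(t)]\le C\varepsilon^{-N}V_{(7\alpha+\alpha^*)/8}(x(t)).$$
Start with weight $\nu$ at each of $i,j$, and iterate. The exponent vector converges to $\alpha^*$, whose entries are below $\kappa$. After a fixed number of iterations, Lemma 1 applies. ∎

For the lower bound we construct the collective fluctuation described in Sec. III. Put $Y(t)=(Ay(t))_o$, so that $x_o(t+1)=Y(t)+h_t$.

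**Lemma 5.** Fix $b>0$. As $\varepsilon\to0$, uniformly in $z\le\varepsilon^b$ and $0<H\le\varepsilon^b$, and for either sign,
$$\Pr(0<\pm Y(0)<H)\ge H\,\varepsilon^{-b+\kappa\int_0^bn_o(u)\,du+o(1)}.\tag{10}$$
The bound remains true if the actual coupling is any number in $[0,\varepsilon]$.

*Proof.* Put $e_i=(b-d(o,i))_+$ and $k_i=\lceil e_iL/v\rceil$, and fix $0<\delta<1/6$. Consider the event that, for every $i$ with $e_i>0$,
$$\Bigl|\sum_{t=1}^k\log|\xi_i(-t)|+vk\Bigr|\le\delta L\qquad(1\le k\le k_i).\tag{11}$$
Under the tilted probability density $|u|^{-\kappa}p(u)$, the mean of $\log|\xi|$ is $-v$. By the strong law of large numbers, (11) has tilted probability tending to one. On this event, the likelihood ratio at site $i$ is $\prod_{t\le k_i}|\xi_i(-t)|^\kappa\ge e^{-\kappa(vk_i+\delta L)}$. Its true probability is therefore at least
$$c\,\varepsilon^{\kappa\sum_ie_i+N\delta},\qquad\text{where}\quad\sum_ie_i=\int_0^bn_o(u)\,du.\tag{12}$$

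We claim that, on this event and for large $L$,
$$|x_i(-k)|\le M\exp\bigl(vk-e_iL+3\lceil e_i\rceil\delta L\bigr)\qquad\text{for all }i\text{ and }k\ge0.\tag{13}$$
This is trivial for $k\ge k_i$. We use induction forwards in time. For $k<k_i$, iterating (1) gives
$$|x_i(-k)|\le M\prod_{t=k+1}^{k_i}|\xi_i(-t)|+\sum_{l=k+1}^{k_i}\Bigl(\varepsilon M\max_{j\sim i}|x_j(-l)|+\varepsilon^b\Bigr)\prod_{t=k+1}^{l-1}|\xi_i(-t)|.$$
For a neighbour $j$ there are two cases:

- If $e_j<e_i$, then $e_j\ge e_i-1$ and $\lceil e_j\rceil=\lceil e_i\rceil-1$.
- If $e_j\ge e_i$, then $\lceil e_j\rceil\le\lceil e_i\rceil+1$, and we use $\varepsilon\le e^{-6\delta L}$.

In either case, the induction hypothesis bounds the large parenthesis by $C\exp(vl-e_iL+3(\lceil e_i\rceil-1)\delta L)$. By (11), a product of $n$ consecutive multipliers has modulus at most $e^{-vn+2\delta L}$. So each of the $O(L)$ terms is at most $Ce^{-\delta L}$ times the right side of (13). This proves the claim.

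At time $0$, write $Y=\sum_jA_{oj}\tau_j\xi_j$ and $\Lambda=\max_jA_{oj}|\tau_j|$. By (13), $\Lambda\le M\varepsilon^{b-C\delta}$, with $C$ independent of $\delta$.

Pick an index attaining $\Lambda$. With probability at least $c$, all the other multipliers are smaller than a suitable fixed constant. Then $Y$ has conditional density at least $c/\Lambda$ on $[-c\Lambda,c\Lambda]$. Hence, for every state $x$,
$$\Pr(0<\pm Y<H\mid x)\ge c\min(1,H/\Lambda).\tag{14}$$
Multiply (12) by (14), and let $\delta\downarrow0$. The argument used $\varepsilon$ only as an upper bound for the coupling. ∎

## VI. Response

### A. Proof of a) and c)

Since $A\mathbf 1=\mathbf 1$, adding $h\mathbf 1$ is equivalent to shifting each $\xi_i$ by $h/\tau_i$. As $p$ has bounded variation, the total variation distance satisfies
$$\|P_h(x,\cdot)-P_0(x,\cdot)\|\le C\sum_i\min(1,|h|/|x_i|).$$
Choose $r_i\in(0,1)$, and set $\Delta=\sum_iz^{r_i}\mu(|x_i|^{-r_i})$. In the telescoping sum
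$$\mu_t-\mu=\sum_{n\ge0}\mu(P_{h_{t-n-1}}-P_0)P_{h_{t-n}}\cdots P_{h_{t-1}},$$
the $n$th term has norm at most $C\min(\Delta,\rho^n)$, by (7). Thus
$$|m|\le\sup_{t,\phi}\|\mu_t-\mu\|\le C\Delta\log(2+1/\Delta).\tag{15}$$

Taking $r_i=q\uparrow\kappa$ gives $|m|\le z^{\kappa-o(1)}$, by Lemma 1. For $z=\varepsilon^a$, take $r_i\uparrow\min(1,\kappa n_i(a))$ in (9). Then $ar_i-\Gamma_i(r_i)\to\beta_i(a)$, so $|m|\le\varepsilon^{\beta(a)-o(1)}$. With Lemma 2, these are the required upper bounds.

For the lower bounds, use the identity
$$Es_1-E\operatorname{sgn}Y(0)=2\operatorname{sgn}(h_0)\Pr\bigl(Y(0)\text{ lies between }0\text{ and }-h_0\bigr).$$
The right side has the sign of $\cos\phi$. Multiplying by $e^{-i\phi}$ and averaging gives
$$\operatorname{Re}\Bigl[e^{i\Omega}m-\overline{e^{-i\phi}E\operatorname{sgn}Y(0)}\Bigr]\ge c\inf_{\phi,\pm}\Pr(0<\pm Y(0)<z/2).\tag{16}$$

If $p$ is even, then $E\operatorname{sgn}Y(0)=0$. Let $b_o$ be the least integer with $\kappa n_o(b_o)\ge1$, or $\infty$ if there is none. Lemma 5 with $b=\min(a,b_o)$ bounds the right side of (16) below by $\varepsilon^{\beta_o(a)+o(1)}$. This proves c).

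For general $p$, the signs of $Y$ and $\xi_ox_o$ can differ only if $|\xi_o\tau_o|\le2M\varepsilon$. By Lemma 1, this has probability $O(\varepsilon^q)$ for each $q<\kappa$. The bracket in (16) is therefore
$$(e^{i\Omega}-E\operatorname{sgn}\xi)\,m+O(\varepsilon^q).$$
Apply Lemma 5 with $z^{1+\delta}$ in place of $\varepsilon$ and $b=1/(1+\delta)$. The right side of (16) is at least $z^{\kappa+o(1)}$. The error is negligible when $q(1+\delta)>\kappa$. This proves a).

### B. Proof of b)

The total variation estimate (15) does not give a bound linear in $z$. We need to estimate derivatives of the mean output.

Let $\ell(x)\le\ell_2(x)$ be the two smallest of the numbers $|x_i|$. Fix a small $\sigma\in(0,1/2)$, and put
$$g=\ell^{-\sigma}\ell_2^{-1},\qquad f_n=P_0^ns,\qquad F_n(x,h)=P_hf_n(x).$$

**Lemma 6.** The function $F_n(x,\cdot)$ is continuously differentiable. For some $\rho<1$ and almost every $h$,
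$$|\partial_hF_n|\le C\rho^n\min\bigl\{\varepsilon^{-\sigma}\ell^{-1-\sigma},\ \varepsilon^{-2}(g+P_hg)\bigr\}.\tag{17}$$

*Proof.* Lemma 1 with $q=\sigma/N$ gives $|f_n|\le\min(1,C\rho^n\ell^{-\sigma})$. Every coordinate of $x'$ involves at least two multipliers. So (6) gives, for every $j$ and every value of $\xi_j$,
$$E[\ell(x')^{-\sigma}\mid x,\xi_j]\le C(\varepsilon\ell(x))^{-\sigma}.\tag{18}$$

Absorb $h$ into the multipliers and differentiate their density. With $p'$ understood as a finite measure,
$$\partial_hF_n=-\sum_j\tau_j^{-1}\int E[f_n(x')\mid x,\xi_j=u]\,p'(du).\tag{19}$$
Together with (18), this proves the first bound in (17).

For $n\ge1$, changing $x_j$ in $f_n=P_0f_{n-1}$ dilates the law of $y_j$. The derivative of $p$ under dilation is the finite measure $-(up)'$. Hence $f_n$ is locally Lipschitz off the coordinate hyperplanes, and (18) gives
$$|\partial_jf_n|\le C|x_j|^{-1}\min(1,B\ell^{-\sigma}),\qquad B=\rho^n\varepsilon^{-\sigma}.$$
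The same holds trivially for $n=0$. The state $x'$ avoids the hyperplanes almost surely, even given $\xi_j$. So (19) is continuous in $h$, by dominated convergence.

For the second bound, replace $f_n$ by $f=f_n\prod_i\min(1,|x_i|/\delta)$. This function is Lipschitz across the hyperplanes. Uniformly in $\delta$, it satisfies $|f|\le CB\ell^{-\sigma}$ and $|\partial_jf|\le CB\ell^{-\sigma}/|x_j|$. We must bound $\partial_hP_hf=\sum_kE\,\partial_kf(x')$.

Fix $k$, and introduce the cutoff
$$\psi(x')=\min\Bigl\{1,\Bigl(2-\frac{2|x'_k|}{\min_{l\ne k}|x'_l|}\Bigr)_+\Bigr\}.$$
Where $\psi<1$ we have $|x'_k|\ge\ell_2(x')/2$. Hence $E|(1-\psi)\partial_kf|\le CB\,P_hg$. Where $\psi>0$ we have $|x'_l|\ge\ell_2(x')$ for all $l\ne k$. Also, $|\nabla\psi|\le C/\ell_2$.

Among $k$ and its neighbours, choose $j$ with $|x_j|\ge\ell_2(x)$. The chain rule gives
$$\psi\,\partial_kf=\frac{\partial_{\xi_j}(\psi f)}{A_{kj}\tau_j}-\frac1{A_{kj}}\Bigl(f\sum_lA_{lj}\partial_l\psi+\psi\sum_{l\ne k}A_{lj}\partial_lf\Bigr).$$
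The last term has mean absolute value at most $CB\varepsilon^{-1}P_hg$.

In the first term, integrate by parts in $\xi_j$. This is legitimate because almost every line of integration misses the codimension-two set $\{\ell_2=0\}$, off which $\psi f$ is locally Lipschitz. By (18), the result is at most $CB\varepsilon^{-1-\sigma}g(x)$ in modulus.

Sum over $k$, integrate over an arbitrary interval of $h$, and let $\delta\downarrow0$. This proves the second bound. ∎

The first bound in (17) carries the correct power of $\varepsilon$, while the second supplies integrability. We interpolate between them.

Take $\nu$ as in Lemma 4. Fix $\lambda>1$ and $\sigma_0\in(0,1/2)$ with $\lambda(1+\sigma_0)=2\nu$. Since $g\le(\ell\ell_2)^{-(1+\sigma)/2}$, Lemma 4 gives, for $\sigma\le\sigma_0$ and $|h|\le z$,
$$\|\varepsilon^{-2}(g+P_hg)\|_{L^\lambda(\mu_t)}\le C\varepsilon^{-k_1},\tag{20}$$
with $k_1$ independent of $\sigma$. Here we used that $\mu_tP_h$ is itself a long-time law, for a modified signal.

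Given $\theta\in(0,1)$, choose $\sigma\le\min(\theta,\sigma_0)$ so small that
$$r=\frac{(1+\sigma)(1-\theta)}{1-\theta/\lambda}<1.$$
Bound the minimum in (17) by the geometric mean with weights $1-\theta$ and $\theta$. Hölder's inequality, (20) and (9) give, for almost every $h$,
$$\mu_t(|\partial_hF_n|)\le C\rho^n\varepsilon^{-(k_1+1)\theta}\mu_t(\ell^{-r})^{1-\theta/\lambda}\le C\rho^n\varepsilon^{-\gamma-(k_1+1)\theta-o(1)}.\tag{21}$$
The last step uses $\ell^{-r}\le\sum_i|x_i|^{-r}$ and $\Gamma_i(r)\le\gamma$.

Let $Z_n(x,h)=(F_n(x,h)-F_n(x,0))/h$. As an average of $\partial_hF_n$, it obeys (21). For fixed $\varepsilon$, it is also uniformly bounded in $L^\lambda(\mu_t)$ and $L^\lambda(\mu)$. Since $\mu_{-n}(f_n)\to0$, telescoping gives
$$Es_0=\sum_{n\ge0}h_{-n-1}\,\mu_{-n-1}\bigl(Z_n(\cdot,h_{-n-1})\bigr).\tag{22}$$

In particular, $R\le C(\varepsilon)z^2$. This bound depends on $p$ only through $M$, its variation, its lower bound near zero, and bounds $\Phi(q)<1$ at finitely many exponents. It is therefore uniform for $w$ in the compact intervals of Sec. III.

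Now let $z\to0$ at fixed $\varepsilon$. By (15), $\mu_t\to\mu$ in total variation. By Lemma 6, $Z_n\to\partial_hF_n(\cdot,0)$ pointwise. The $L^\lambda$ bounds give uniform integrability, so the coefficients in (22) converge to
$$a_n=\mu(\partial_hF_n(\cdot,0)).$$
The bound (21) permits passage to the limit in the sum:
$$\frac mz\longrightarrow\tfrac12e^{-i\Omega}\chi(e^{-i\Omega}),\qquad\chi(\zeta)=\sum_{n\ge0}a_n\zeta^n.$$
Each covariance also converges, and is dominated by $C\rho^{|n|}$. Thus $Q$ tends to its unforced value $Q_0\in[c,C]$, and
$$\mathcal R=\frac{|\chi(e^{-i\Omega})|^2}{4Q_0}.$$

Since $\theta$ is arbitrary, (21) yields $\sum_n|a_n|\le\varepsilon^{-\gamma-o(1)}$. This is the first inequality in (2).

Next, Lemma 5 with $b=b_o$ gives
$$a_0=\lim_{h\downarrow0}\frac{2\Pr(-h<Y<0)}h\ge\varepsilon^{-\gamma_o+o(1)}.$$
The function $\chi$ is analytic on a disc of radius greater than one. Jensen's formula therefore gives
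$$\int_0^{2\pi}\log|\chi(e^{-i\Omega})|\,\frac{d\Omega}{2\pi}\ge\log a_0,$$
which proves the second inequality in (2).

If $\gamma_o=\gamma$, the function $u=L^{-1}\log\mathcal R-2\gamma$ has supremum at most $o(1)$ and integral at least $-o(1)$. The identity $\int|u|=2\int u_+-\int u$ proves (3).

### C. Proof of d)

Choose $0<\delta<v/2$ so that
$$\kappa'=N\kappa\,\frac{v+2\delta}{v-2\delta}<1.$$
Consider the event that $\prod_{t=0}^{T-1}|\xi_i(t)|\le e^{-(v-\delta)T}$ at every site. By the tilting argument of Lemma 5, it has probability at least $e^{-N\kappa(v+2\delta)T}$ for large $T$. Fix such a $T$.

Without signal, $|x(t+1)|\le A\operatorname{diag}(|\xi_i(t)|)\,|x(t)|$ entrywise. A product of $T$ of these matrices differs from its uncoupled value by $O_T(\varepsilon)$. For small $\varepsilon$, the event therefore contracts $\max_i|x_i|$ by a factor at most $e^{-(v-2\delta)T}$.

Repeating the event over consecutive blocks gives $\mu(\max_i|x_i|\le h)\ge ch^{\kappa'}$ for small $h$. By (14), the mean output after a pulse is
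$$2\Pr(-h<Y<0)\ge ch^{\kappa'}.$$
Since $\kappa'<1$, this completes the proof of the theorem. ∎

## VII. Discussion

Additive noise produces none of these singularities. Consider $x'=A(S\tanh x+\eta)+h\mathbf 1$ with independent Gaussian $\eta_i$ and $0\le\varepsilon\le1/4$. The transition law is Gaussian, with bounded mean and uniformly nondegenerate covariance. It dominates a fixed measure on the whole state space, and is Lipschitz in $h$ in total variation. The arguments for Lemma 2 and (15) then give $R\le Cz^2$, uniformly down to $\varepsilon=0$.

This gives a precise weak-signal form of the difference reported in Ref. [3]. An isolated map with parametric noise responds anomalously because it often comes very close to its threshold. Coupling to neighbours obstructs these approaches. What survives of the anomaly is the factor $\varepsilon^{-2\gamma}$, whose exponent depends on the geometry.

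The results concern small coupling at fixed $N$, with noise strong enough to change the sign of the multiplier. They do not explain the minimum near $\varepsilon=2/3$ seen in Ref. [3]. Three finer questions also remain open:

- whether (3) holds at every individual frequency;
- whether the bound in c) is attained for asymmetric $p$ when $a\ge1$;
- what the exact exponent is at sites with $\gamma_o<\gamma$, where (2) gives only bounds. The interior of an open chain with $\kappa<1/2$ is such a case.
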